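\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\st}{st}
\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\eps}{\varepsilon}

\title[A short proof that the rotation wins]{A short proof that the rotation
wins Penney's game for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A05; Secondary 60C05}
\keywords{Consecutive permutation patterns, Penney's game, waiting time,
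overlapping occurrences}

\begin{document}

\begin{abstract}
In the permutation version of Penney's game, each of two players names a
pattern of length $k$, and the winner is the one whose pattern is the first to
be formed by $k$ consecutive terms of a random sequence. Elizalde and Lin
conjectured that $a_ka_1\cdots a_{k-1}$ beats $a_1\cdots a_k$ for every
$k\ge3$. Roy Choudhury recently proved this, using a signed cluster expansion
and, for $3\le k\le7$, a computer. We give a short proof that needs neither.
Both winning probabilities are compared with the mean duration of the game,
which then cancels. One estimate covers every $k\ge4$, and the three cases of
length three are settled by hand. For $k\ge5$ the argument also places the
winning probability between $1/2+1/(20k)$ and $1/2+4/k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In Penney's game~\cite{Penney}, two words of heads and tails race to appear in
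a sequence of coin tosses. The odds are given by a formula of Conway, which
Li~\cite{Li} derived from martingales and Guibas and Odlyzko~\cite{GO} derived
from generating functions. The latter authors also proved that the player who
chooses second can always obtain better than even odds.

For permutations, the counterpart of a subword is a consecutive pattern.
Such patterns have been studied by exact enumeration, as in the work of
Elizalde and Noy~\cite{EN}, and by probabilistic estimates, as in the work of
Perarnau~\cite{Perarnau}. Elizalde and Lin~\cite{EL} introduced the
corresponding race. Let $X_1,X_2,\ldots$ be independent observations from one
continuous distribution, and let $\st(x_1\cdots x_k)\in\Sn_k$ denote the
permutation in the same relative order as $x_1,\ldots,x_k$. A pattern
$\pi\in\Sn_k$ first appears at time
\[
 T_\pi=\min\{n\ge k:\st(X_{n-k+1}\cdots X_n)=\pi\},
\]
and of two patterns the one that appears earlier wins. The \emph{rotation} of
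$A=a_1\cdots a_k$ is $R(A)=a_ka_1\cdots a_{k-1}$. It has an advantage over $A$
because it often appears one step before $A$ would.

\begin{example}\label{ex:1342}
Take $A=1342$ and $B=R(A)=2134$. Five orderings of five observations end with
$A$, namely
\[
 12453,\qquad 21453,\qquad 31452,\qquad 41352,\qquad 51342.
\]
The second and third begin with $B$, so $A$ wins on only three of them. Of the
five orderings that end with $B$, none begins with $A$ or $B$, so $B$ wins on
all five.
\end{example}

Elizalde and Lin conjectured that the rotation always
wins~\cite[Conjecture~6.1]{EL}, and they checked this for $k=3$. Roy
Choudhury~\cite{RC} proved the conjecture.

\begin{theorem}[Roy Choudhury~\cite{RC}]\label{thm:main}
If $k\ge3$ and $A\in\Sn_k$, then $\Prb(T_{R(A)}<T_A)>1/2$.
\end{theorem}

The proof in~\cite{RC}, the only earlier one that we know, expands the
advantage as an infinite series of signed clusters. A cancellation lemma and
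a tail estimate control the series for $k\ge8$. The shorter lengths rest on
exact computer calculations for $2955$ patterns.

We give a self-contained proof that can be checked by hand. The main point is
that chains of overlapping occurrences never have to be examined. An upper
bound for the winning probability of $A$ and a lower bound for that of $R(A)$
each involve only two overlapping occurrences and the mean duration of the
game, and the mean duration can be eliminated between them. The same
inequalities improve the lower bound $1/2+0.0053/(k+1)$ proved in~\cite{RC}
for $k\ge8$. They also show that the advantage has order exactly $1/k$, which
answers~\cite[Question~7.2]{RC}.

Some of the ingredients are known. Identity~\eqref{eq:wald} is a form of
Wald's identity, and it is the usual starting point for Conway's
formula~\cite{GO,Li}. The binomial bound in Lemma~\ref{lem:shuffle} appears,
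for a pattern overlapping itself, in~\cite[Section~2]{Perarnau}. Its
refinement for a rotation, the count in Lemma~\ref{lem:delta}, and the
summation of these bounds by a geometric series come
from~\cite[Sections~4 and~5]{RC}. We prove all of them below.

Section~\ref{sec:first} derives the two inequalities, and
Section~\ref{sec:overlaps} estimates the overlap probabilities that occur in
them. Section~\ref{sec:uniform} deduces the theorem for $k\ge4$.
Section~\ref{sec:three} treats $k=3$ and ends with the bounds on the
advantage. Section~\ref{sec:questions} records what is left open.

Since only relative order matters, we take the $X_i$ to be uniform on $[0,1]$
and ignore ties. Replacing each $X_i$ by $1-X_i$ replaces each pattern by its
\emph{complement}, in which the entry $a$ becomes $k+1-a$. This operation
commutes with $R$, so we may complement both patterns whenever it is
convenient.

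\section{First occurrences and the mean duration}\label{sec:first}

We begin with two inequalities that hold for any distinct patterns
$A,B\in\Sn_k$, which we call the \emph{targets}. For $n\ge k$, the
\emph{window at $n$} is $X_{n-k+1}\cdots X_n$. Let $A_n$ and $B_n$ be the
events that this window has pattern $A$ and $B$, and let $E_n=A_n\cup B_n$.
Put
\[
 T=\min(T_A,T_B),\qquad P_A=\Prb(A_T),\qquad P_B=\Prb(B_T),\qquad
 p=\frac1{k!}.
\]
Disjoint windows are independent, so $\Prb(T>jk)\le(1-2p)^j$. Hence
$P_A+P_B=1$, and the mean duration $\mu=\E T=\sum_{m\ge0}\Prb(T>m)$ is finite.

For $n\ge\ell$, let $F_n$ be the event that $\st(X_{n-\ell+1}\cdots X_n)$
belongs to a given subset of $\Sn_\ell$. This event is independent of
$\{T>n-\ell\}$, and therefore
\begin{equation}\label{eq:wald}
 \sum_{n\ge\ell}\Prb(T>n-\ell,\ F_n)=\mu\,\Prb(F_\ell).
\end{equation}
We apply this identity to occurrences that are preceded by an overlapping
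target. Define
\[
 \delta=\Prb(E_{n-1}\mid A_n),\qquad
 \eps=\Prb(E_{n-1}\cup\cdots\cup E_{n-k+1}\mid B_n),
\]
where $n\ge2k-1$ is arbitrary.

\begin{lemma}\label{lem:two}
We have $P_A\le p+\mu p(1-\delta)$ and $P_B\ge\mu p(1-\eps)$.
\end{lemma}

\begin{proof}
The pattern $A$ wins at time $k$ with probability $p$. If it wins at a time
$n>k$, then $T>n-k-1$ and $A_n\setminus E_{n-1}$ occurs. The latter event has
probability $p(1-\delta)$ and depends on the $k+1$ observations ending with
$X_n$. So~\eqref{eq:wald} gives the first inequality.

By~\eqref{eq:wald} we also have $\mu p=\sum_{n\ge k}\Prb(T>n-k,\ B_n)$. On the
$n$th event in this sum, either $B$ wins at time $n$, or a target occurs at
$n-d$ for some $1\le d\le k-1$. In the second case take the least such $d$.
Then $n\ge k+d$, and the event
\[
 F_{n,d}=(B_n\cap E_{n-d})\setminus(E_{n-d+1}\cup\cdots\cup E_{n-1})
\]
occurs. It depends on the $k+d$ observations ending with $X_n$. Since
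$T>n-k$ implies $T>n-k-d$, another use of~\eqref{eq:wald} gives
\[
 \mu p\le P_B+\sum_{d=1}^{k-1}\sum_{n\ge k+d}\Prb(T>n-k-d,\ F_{n,d})
 =P_B+\mu\sum_{d=1}^{k-1}\Prb(F_{2k-1,d})=P_B+\mu p\eps.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:criterion}
If $\delta\ge\delta_0$ and $\eps\le\eps_0<1$, then
\[
 P_B\ge(1-p)\,\frac{1-\eps_0}{2-\delta_0-\eps_0}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:two} gives
$(1-\delta_0)P_B\ge(1-\eps_0)(1-\delta_0)\mu p\ge(1-\eps_0)(P_A-p)$.
Substitute $P_A=1-P_B$ and solve for $P_B$.
\end{proof}

\section{Overlaps with the rotated pattern}\label{sec:overlaps}

From now on $k\ge3$ and $B=b_1\cdots b_k=R(A)$, so that
$A=b_2\cdots b_kb_1$. We need a lower bound for $\delta$ and an upper bound
for $\eps$. Fix $n\ge2k-1$. Given the pattern of the window at $n$, the rank
of $X_{n-k}$ among $X_{n-k},\ldots,X_n$ is uniform on $\{1,\ldots,k+1\}$.

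\begin{lemma}\label{lem:delta}
We have $\delta\ge2/(k+1)$.
\end{lemma}

\begin{proof}
Condition on $A_n$. Two of the possible ranks put $X_{n-k}$ immediately above
or immediately below $X_n$. In that case $X_{n-k}$ compares with each of
$X_{n-k+1},\ldots,X_{n-1}$ as $X_n$ does, so $B_{n-1}$ occurs.
\end{proof}

For $d\ge1$ put
\[
 c_d=\binom{2d}{d}\frac{(k+1)!}{(k+d)!}.
\]

\begin{lemma}\label{lem:shuffle}
Let $1\le d\le k-1$ and $U,V\in\{A,B\}$. Then
$(k+1)\Prb(U_{n-d}\mid V_n)\le c_d$. Furthermore,
\[
 (k+1)\,\Prb(E_{n-d}\mid B_n)\le
 \begin{cases}c_d,&d\le k-2,\\ \frac32c_d,&d=k-1.\end{cases}
\]
\end{lemma}

\begin{proof}
We have $\Prb(U_{n-d}\mid V_n)=N\,k!/(k+d)!$, where $N$ counts the orderings
of $k+d$ entries that begin with $U=u_1\cdots u_k$ and end with
$V=v_1\cdots v_k$. Sort the first $d$ entries as $x_1<\cdots<x_d$ and the last
$d$ as $y_1<\cdots<y_d$. The two patterns fix every comparison except those
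between an $x_i$ and a $y_j$. An ordering is thus determined by a shuffle of
the two chains, and $N\le\binom{2d}{d}$.

Suppose that $\{u_1,\ldots,u_d\}\ne\{v_{k-d+1},\ldots,v_k\}$. Then for some
$i$ the $i$th smallest elements $u$ and $v$ of these two sets differ. Of the
$k-d$ middle entries, exactly $u-i$ lie below $x_i$ and exactly $v-i$ lie
below $y_i$. This forces the comparison of $x_i$ with $y_i$. Exchanging the
two chains in a shuffle reverses that comparison, so
$N\le\frac12\binom{2d}{d}$.

Now let $V=B$, so that the second set is $\{b_{k-d+1},\ldots,b_k\}$. For $U=B$
the first set contains $b_1$, which is not in the second. For $U=A$ the first
set contains $b_2$, which is not in the second if $d\le k-2$. Adding the
bounds for $U=A$ and $U=B$ completes the proof.
\end{proof}

The bound for $d=1$ is too weak for our purpose. However, if a target can
occur one step before $B$, then the patterns are rigid enough for all
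distances $d\le k-2$ to be handled together.

\begin{lemma}\label{lem:rigid}
If $\Prb(E_{n-1}\mid B_n)>0$, then
$\Prb(E_{n-1}\cup\cdots\cup E_{n-k+2}\mid B_n)\le1/(k+1)$.
\end{lemma}

\begin{proof}
Some target $U$ satisfies $\st(u_2\cdots u_k)=\st(b_1\cdots b_{k-1})$. With
subscripts read modulo $k$, we have $u_{i+1}=b_{i+m}$, where $m=1$ if $U=B$
and $m=2$ if $U=A$. Hence $b_i,b_{i+m},b_{i+2m}$ is monotone whenever neither
$i$ nor $i+m$ is divisible by $k$.

If $m=1$, then $B$ is monotone. If $m=2$, then $k$ is odd, since otherwise
$b_1,b_3,\ldots,b_{k-1},b_1$ would be strictly monotone. It follows in this
case that $b_2,b_4,\ldots,b_{k-1},b_1,b_3,\ldots,b_k$ is monotone. Up to
complementation, there are therefore two possibilities:
\begin{enumerate}
\item[(i)] $B=12\cdots k$. Any three consecutive entries of $A$ or $B$ have
pattern $123$ or $231$.
\item[(ii)] $k=2h+1$ and $B=(h+1)\,1\,(h+2)\,2\cdots h\,(2h+1)$. Any three
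consecutive entries of $A$ or $B$ have pattern $132$ or $213$.
\end{enumerate}
Suppose that $B_n$ and $E_{n-d}$ occur, where $1\le d\le k-2$. Write
$z_1\cdots z_k$ for the window at $n$, and put $y=X_{n-k}$. The window at
$n-d$ contains $y,z_1,z_2$. In case~(i) we have $z_1<z_2$, so this triple has
pattern $123$ and $y<z_1$. In case~(ii) we have $z_1>z_2$, so it has pattern
$132$ and $y<z_2$. Either way $y$ is smaller than all of $z_1,\ldots,z_k$.
Given $B_n$, this has probability $1/(k+1)$.
\end{proof}

\section{The estimate for lengths at least four}\label{sec:uniform}

We now add up the overlap bounds. We have $c_1=2$ and $c_2=6/(k+2)$, and
\begin{equation}\label{eq:ratio}
 \frac{c_{d+1}}{c_d}=\frac{2(2d+1)}{(d+1)(k+d+1)}<\frac4{k+d+1}\le\frac12
 \qquad(k\ge5,\ d\ge2).
\end{equation}

\begin{proposition}\label{prop:large}
For $k\ge4$,
\[
 P_B-\frac12\ge\frac{1-(7k-5)/k!}{14k-12}>0.
\]
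\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:sums}
 1+\tfrac32c_{k-1}\le\tfrac{12}7,\qquad
 c_2+\cdots+c_{k-2}+\tfrac32c_{k-1}\le\tfrac{12}7.
\end{equation}
For $k=4$ both are equalities, since $c_2=1$ and $c_3=10/21$. For $k\ge5$ we
have $c_2\le6/7$, and~\eqref{eq:ratio} gives $c_{k-1}\le3/7$ and
$c_2+\cdots+c_{k-2}+2c_{k-1}\le2c_2$.

If $\Prb(E_{n-1}\mid B_n)>0$, then Lemmas~\ref{lem:shuffle}
and~\ref{lem:rigid} bound $(k+1)\eps$ by the first sum in~\eqref{eq:sums}.
Otherwise Lemma~\ref{lem:shuffle} bounds it by the second. Together with
Lemma~\ref{lem:delta}, this allows us to take $\delta_0=2/(k+1)$ and
$\eps_0=12/(7(k+1))$ in Proposition~\ref{prop:criterion}. We obtain
\[
 P_B\ge\Bigl(1-\frac1{k!}\Bigr)\frac{7k-5}{14k-12}
 =\frac12+\frac{1-(7k-5)/k!}{14k-12}.
\]
Finally, $(7k-5)/k!$ equals $23/24$ at $k=4$ and decreases from there on.
\end{proof}

\section{Direct arguments for length three}\label{sec:three}

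Let $k=3$. Up to complementation, $A$ is $123$, $231$ or $132$. The
inequalities below also follow from the values found in~\cite{EL}, but our
proofs do not use those values.

\subsection{The pattern 123}\label{sec:123}
Here $B=312$. The orderings $1234$, $2134$, $3124$ and $4123$ end with $A$,
and three of them begin with a target, so $\delta=3/4$. Both targets end with
an ascent and $B$ begins with a descent, so $\Prb(E_{n-1}\mid B_n)=0$.
Lemma~\ref{lem:shuffle} then gives $\eps\le\frac38c_2=9/20$. By
Proposition~\ref{prop:criterion},
$P_B\ge\frac56\cdot\frac{11}{16}=\frac{55}{96}>\frac12$.

\medskip
For the other two patterns we use the distribution of the window at $T$.
Denote its values in increasing order by $r<s<t$. For $u,v\in[0,1]$ put
\[
 g(u,v)=\sum_{m\ge0}
 \Prb(\text{no target occurs in }X_1,\ldots,X_m,u,v),
\]
so that $1\le g\le\mu$. On the set of triples $(z_1,z_2,z_3)$ that form a
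target, the window at $T$ has density $g(z_1,z_2)$. Conditioning on $X_m=y$
gives
\begin{equation}\label{eq:g}
 g(u,v)=1+\int_{\{y\,:\,\st(yuv)\notin\{A,B\}\}}g(y,u)\,dy.
\end{equation}

\subsection{The pattern 231}\label{sec:231}
Here $B=123$. For $u<v$, equation~\eqref{eq:g} reads
$g(u,v)=1+\int_u^1g(y,u)\,dy$. This does not depend on $v$, and we call it
$G(u)$. For $y>u$, the triple $x,y,u$ is a target exactly when $u<x<y$,
so~\eqref{eq:g} gives $g(y,u)=G(y)+\int_0^uG$. Therefore
\[
 G(u)=1+\int_u^1G+(1-u)\int_0^uG=1+\int_0^1G-u\int_0^uG,
\]
and $G$ is strictly decreasing. The window at $T$ is $(r,s,t)$ if $B$ wins and
$(s,t,r)$ if $A$ wins. Thus
\[
 P_B-P_A=\iiint_{0<r<s<t<1}\bigl(G(r)-G(s)\bigr)\,dr\,ds\,dt>0.
\]

\subsection{The pattern 132}\label{sec:132}
Here $B=213$. The window at $T$ is $(r,t,s)$ if $A$ wins and $(s,r,t)$ if $B$
wins. We write $\E[Y;F]$ for the integral of $Y$ over an event $F$, and we put
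\[
 Q(x)=\tfrac12x(1-x)^2,\qquad q(x)=Q'(x)=\tfrac12(1-x)(1-3x).
\]

We first express the advantage as an expectation. For $V\in\{A,B\}$,
identity~\eqref{eq:wald} says that
\[
 \mu/6=\Prb(V_T)+\Prb(V_{T+1})+\Prb(V_{T+2}).
\]
Condition on the observations up to time $T$. At time $T+1$ the only possible
targets are $A$ after $B$, with probability $t-r$, and $B$ after $A$, with
probability $1-t$. If $X_T=x$, then $A_{T+2}$ and $B_{T+2}$ have probabilities
$(1-x)^2/2$ and $x(1-x)$, whose difference is $q(x)$. Comparing the identities
for $V=A$ and $V=B$ gives
\begin{equation}\label{eq:adv}
 P_B-P_A=\E[\,t-r+q(t);B_T]+\E[\,t-1+q(s);A_T].
\end{equation}

Next we bound the last term by an integral over $B_T$. For $x\le y$ put
\[
 \eta(x,y)=\int_x^y\bigl(y-\tfrac23+q(z)\bigr)\,dz
 =(y-x)\bigl(y-\tfrac23\bigr)+Q(y)-Q(x).
\]
Then $\partial_x\eta=\frac23-y-q(x)$, and
\begin{equation}\label{eq:square}
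 \int_x^1\eta(x,y)\,dy=\tfrac16q(x)^2,
\end{equation}
because both sides vanish at $x=1$ and have derivative $(x-\frac23)q(x)$. Let
$Y_n=X_{n-1}-\frac23+q(X_n)$ on $A_n$, and let $Y_n=0$ elsewhere.
By~\eqref{eq:square}, the conditional mean of $Y_n$ given
$X_1,\ldots,X_{n-2}$ is nonnegative. Also $Y_n=0$ for $n<T$. Hence
\[
 0\le\sum_{n\ge3}\E[Y_n;T>n-2]=\E Y_T+\E Y_{T+1}
 =\E[\,t-\tfrac23+q(s);A_T]+\E[\eta(r,t);B_T],
\]
where the series converges absolutely because $Y_n$ is bounded and
$\mu<\infty$. Inserting this in~\eqref{eq:adv} yields
\begin{equation}\label{eq:zeta}
 P_B-\tfrac23P_A\ge\E[\zeta(r,t);B_T],\qquad
 \zeta(r,t)=t-r+q(t)-\eta(r,t).
\end{equation}

It remains to show that $\zeta$ has mean greater than $1/3$ given $B_T$.
Condition on $B_T$ and on $s$. The pair $(r,t)$ then has density proportional
to $g(s,r)$ on the rectangle $(0,s)\times(s,1)$. By~\eqref{eq:g},
$g(s,r)=1+\int_r^1g(y,s)\,dy$ decreases with $r$. So does $\zeta$, since
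$\partial_r\zeta=t-\frac53+q(r)\le1-\frac53+\frac12<0$. Two decreasing
functions of $r$ have nonnegative covariance, so the conditional mean of
$\zeta$ is at least its unweighted average over the rectangle. We have
\[
 \zeta(r,t)=(t-r)\bigl(\tfrac53-t\bigr)+q(t)+Q(r)-Q(t).
\]
Averaging these four terms in order gives
\begin{multline*}
 \frac{12-2s-2s^2}{24}+\frac{12s^2-12s}{24}+\frac{6s-8s^2+3s^3}{24}
 -\frac{1+s-5s^2+3s^3}{24}\\
 =\frac13+\frac{7s^2-9s+3}{24}>\frac13,
\end{multline*}
because the last quadratic has discriminant $-3$. Now~\eqref{eq:zeta} gives
$P_B-\frac23P_A>\frac13P_B$, that is, $P_B>P_A$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge4$ the theorem is Proposition~\ref{prop:large}. For $k=3$ it follows
from Sections~\ref{sec:123}--\ref{sec:132} and the relation $P_A+P_B=1$.
\end{proof}

The estimates of Sections~\ref{sec:first}--\ref{sec:uniform} also determine
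the order of the advantage.

\begin{corollary}\label{cor:size}
If $k\ge5$ and $A\in\Sn_k$, then
\[
 \frac1{20k}<\Prb(T_{R(A)}<T_A)-\frac12<\frac4k.
\]
\end{corollary}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:large}, as
$(7k-5)/k!\le1/4$. For the upper bound, let $\eps'$ be defined like $\eps$
with $A$ and $B$ exchanged. Lemma~\ref{lem:two} gives $P_A\ge\mu p(1-\eps')$,
and~\eqref{eq:wald} gives $P_B\le\mu p$. Hence
$P_B-P_A\le\eps'P_B\le\eps'$. By Lemma~\ref{lem:shuffle}
and~\eqref{eq:ratio}, we have $(k+1)\eps'\le2(c_1+2c_2)<8$.
\end{proof}

\section{Further questions}\label{sec:questions}

Identity~\eqref{eq:wald} sums over all times, so our argument does not compare
the players at a fixed time. The following question therefore remains open.

\begin{question}[{Roy Choudhury~\cite[Question~7.1]{RC}}]
Is $R(A)$ strictly more likely than $A$ to win at time $n$, for every $n>k$?
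\end{question}

We have also left open the problem of Elizalde and Lin of finding the best
response to a given pattern~\cite[Problem~6.2]{EL}.

\end{document}
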